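\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\K{\mathbb{K}}
\def\U{\mathsf{U}}
\def\SU{\mathsf{SU}}
\def\SO{\mathsf{SO}}
\def\Sp{\mathsf{Sp}}
\def\Aut{\mathsf{Aut}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\tr{\mathrm{tr}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\s{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\ft{\mathfrak{t}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fsp{\mathfrak{sp}}
\def\fsl{\mathfrak{sl}}

\begin{document}

\title[Pseudo-Hermitian spaces of arbitrary index]{On homogeneous pseudo-Hermitian spaces of arbitrary index}
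\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous almost pseudo-Hermitian space of complex index $p\geq 1$ with $\C$-irreducible isotropy is pseudo-K\"ahler and symmetric as soon as its complex dimension exceeds $\max\{3p,\,p(p+1)/2\}$. We list these spaces and show that the bound is optimal for every $p$. The case $p=1$ is a theorem of Ben Ahmed and Zeghib. We also find the optimal bound over the quaternions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Pseudo-Hermitian structures of index $p$}
Write $\C^{p,q}$ for $\C^n$, $n=p+q$, with the form
$$-|z_1|^2-\dots-|z_p|^2+|z_{p+1}|^2+\dots+|z_n|^2.$$
An {\bf almost pseudo-Hermitian} manifold of {\bf index} $p$ is an almost complex manifold $(M,J)$ with a metric $g$ that makes each tangent space a copy of $\C^{p,q}$. It is {\bf pseudo-K\"ahler} when $J$ is parallel for the Levi-Civita connection. Index one is the Hermite-Lorentz case of \cite{BZ}.

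\subsubsection*{Irreducible isotropy}
Suppose that a Lie group $G$ acts transitively on $M$ and preserves $(J,g)$. The isotropy is {\bf $\C$-irreducible} if the stabilizer $H$ of a point $o$ preserves no complex subspace of $T_oM$ other than $0$ and $T_oM$. This allows invariant real subspaces, and it allows $H$ to be disconnected or even discrete. We ask in which signatures this condition alone forces $M$ to be symmetric.

\subsection{Examples}

\subsubsection{Symmetric spaces}
Besides $\C^{p,q}$, we shall meet four types of simply connected pseudo-K\"ahler symmetric spaces (see \cite{Berger}). The two spaces of each type are dual: they have the same linear isotropy algebra and opposite curvature tensors.

\begin{center}\small
\begin{tabular}{|c|l|c|c|}
\hline
Type & Spaces & Isotropy module & Index\\ \hline
I & $\SU(a+c,b)/\mathsf S(\U(a,b)\times\U(c))$ & $\C^{a,b}\otimes\C^c$ & $ac$\\
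 & $\SU(a,b+c)/\mathsf S(\U(a,b)\times\U(c))$ & & \\ \hline
II & $\SO^0(a+2,b)/(\SO^0(a,b)\times\SO(2))$ & $\C^{a,b}$ & $a$\\
 & $\SO^0(a,b+2)/(\SO^0(a,b)\times\SO(2))$ & & \\ \hline
III & $\Sp_{2a+2}(\R)/\U(1,a)$ & $S^2\C^{1,a}$ & $a$\\
 & $\Sp(1,a)/\U(1,a)$ & & \\ \hline
IV & $\SO^*(2a+2)/\U(1,a)$ & $\Lambda^2\C^{1,a}$ & $a$\\
 & $\SO^0(2,2a)/\U(1,a)$ & & \\ \hline
\end{tabular}
\end{center}

\medskip

$\bullet$ For $a=c=1$, types I and II are the spaces called $\mathsf{AdS}_n(\C)$, $\mathsf{dS}_n(\C)$, $\C\mathsf{AdS}_n$ and $\C\mathsf{dS}_n$ in \cite{BZ}.

$\bullet$ Disconnected groups give further examples with irreducible isotropy. One may take a power of one of these spaces and permute the factors, or let $\U(p,q;\mathbb Z[i])$ act on the torus $\C^{p,q}/\mathbb Z[i]^n$.

\subsubsection{Lie groups}\label{groups}
Let $\fb$ be a real semisimple Lie algebra, with plus or minus its Killing form. Let $A$ be a commutative associative real algebra of dimension $2$, possibly without unit, and fix an $\R$-linear isomorphism $A\cong\C$. The Lie algebra $\fb\otimes A$, with bracket $[x\otimes\alpha,y\otimes\beta]=[x,y]\otimes\alpha\beta$, is thereby identified with the pseudo-Hermitian vector space $\fb\otimes\C$. Let $M(\fb,A)$ be the corresponding simply connected group with its left invariant structure. It is homogeneous under $\Aut(\fb)\ltimes M(\fb,A)$, with isotropy $\Aut(\fb)$. This is a uniform notation for constructions of Kadi, Guediri and Zeghib \cite[\S 2]{KGZ}.

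\section{Results}

\subsubsection*{Convention}
Manifolds are connected and actions are faithful. Groups need not be connected. Dimension and index are counted over the field of the structure. We put
$$f(p)=\max\Big\{3p,\ \frac{p(p+1)}2\Big\}.$$

\subsubsection*{Objective}
Ben Ahmed and Zeghib \cite[Theorem 2.1]{BZ} proved that in index $1$ and dimension $>3$, a $\C$-irreducible isotropy leaves only five spaces, all symmetric. Our goal is to remove the restriction on the index, and to find the exact replacement for the number $3$.

\subsection{Symmetry in any index}

\begin{theorem}\label{main}
Let $(M,J,g)$ be an almost pseudo-Hermitian manifold of index $p\geq1$ and complex dimension $n=p+q$, homogeneous under a Lie group $G$ with $\C$-irreducible isotropy. Assume that $n>f(p)$. Then $M$ is a globally symmetric pseudo-K\"ahler space. Up to scaling, it is holomorphically isometric to one of the following:
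\begin{enumerate}
\item $\C^{p,q}/\Gamma$, where $\Gamma$ is a discrete group of translations;
\item a product of $k\geq1$ copies of a space of type {\rm I} or {\rm II};
\item a space of type {\rm III}, with $a=p\geq3$.
\end{enumerate}
If $G$ is connected, then $\Gamma=0$ and $k=1$.
\end{theorem}

$\bullet$ Since $f(1)=3$, the case $p=1$, $G$ connected, gives back the five spaces of \cite{BZ}.

$\bullet$ Nothing is assumed on the structure of $G$, on the integrability of $J$ or on the completeness of $g$.

\subsection{The critical dimension}
The bound cannot be lowered in any index. For $p\geq6$ we can also say how symmetry fails on the borderline.

\begin{theorem}\label{critical}
${}$
\begin{enumerate}
\item For every $p\geq1$ there is a homogeneous almost pseudo-Hermitian space of index $p$ and dimension $f(p)$, with $\C$-irreducible isotropy, for which $J$ is not integrable and $g$ is not locally symmetric. The group $G$ can be chosen connected if $p=1$ or $p\geq5$.
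\item Let $p\geq6$. A homogeneous almost pseudo-Hermitian space of index $p$ and dimension $f(p)$ with $\C$-irreducible isotropy is, up to scaling, as in {\rm (1)} or {\rm (2)} of Theorem \ref{main}, or of type {\rm IV}, or locally isomorphic to a group $M(\so(1,p),A)$.
\end{enumerate}
\end{theorem}

\subsection{Real and quaternionic counterparts}
An almost quaternionic pseudo-Hermitian structure is a metric with a bundle $Q$ of skew endomorphisms, locally spanned by anticommuting almost complex structures $J_1$, $J_2$, $J_3=J_1J_2$.

\begin{theorem}\label{other}
Let $M$ be homogeneous under a Lie group $G$, and let $p\geq1$.
\begin{enumerate}
\item If $M$ is pseudo-Riemannian of index $p$ and dimension $n>f(p)$, with $\R$-irreducible isotropy, then it is complete and locally symmetric.
\item Suppose that $M$ is almost quaternionic pseudo-Hermitian, of quaternionic index $p$ and quaternionic dimension
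$$n>\max\{3p,\ p(p+3)/2\},$$
with $\H$-irreducible isotropy. Then $M$ is complete and locally symmetric, and $Q$ is parallel. If moreover the $J_\alpha$ are globally defined and $G$-invariant, then $M$ is flat. For both assertions, the bound is optimal for every $p$.
\end{enumerate}
\end{theorem}

\subsection{Some comments}

\subsubsection{Earlier work}
The closest results all concern $p=1$. Besides \cite{BZ}, these are the classification in complex dimension $3$ by Kadi, Guediri and Zeghib \cite{KGZ}, which is the model for Theorem \ref{critical}(2), the Lorentz case of Boubel and Zeghib \cite{BoZ}, and the hypercomplex and quaternionic cases of Cort\'es and Meinke \cite{CM1,CM2}. It is asked in \cite{KGZ} whether irreducible isotropy implies completeness in general. Theorems \ref{main} and \ref{other} answer positively in their ranges.

Wolf's classification \cite{Wolf} concerns connected $\R$-irreducible isotropy, and Wang and Ziller \cite{WZ} treat disconnected isotropy for Riemannian metrics. Our hypothesis is covered by neither.

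\subsubsection{Limits}
We do not claim that the real bound is optimal, nor that the complex bound is optimal among connected groups when $p=2,3,4$. The second theorem of \cite{BZ}, on non-proper actions of simple groups, is not considered here.

\subsection{About the proof}

\subsubsection{}
The idea of passing to the Zariski closure $L$ of the isotropy, and of showing that it has no invariant tensor of order three, comes from \cite{BZ}. Its application to the bracket of a reductive decomposition is in \cite{CM1,CM2}. In those papers $L$ is determined by hyperbolic geometry, which is specific to index one.

\subsubsection{}
Our substitute, in \S\ref{subgroups}, is a classification of the irreducible modules whose dimension is large compared with their index. It is obtained by counting weights. Related classifications, for linear groups containing an element with an eigenspace of codimension at most $\sqrt n/2$ or $\sqrt n$, are due to Guralnick and Saxl \cite{GS} and to Retegan \cite{Re}; our index goes up to about $\sqrt{2n}$. A formula for the signature of a given module is in \cite{KVX}. We do not use these results.

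\subsubsection{}
Unlike in index one, an invariant tensor of order three survives above the critical dimension: the Jordan product of trace-free symmetric matrices. Over $\C$ the Jacobi identity rules it out (\S\ref{proofmain}). Over $\H$ it produces non-symmetric spaces, which is why the two bounds differ.

\section{Some preparatory facts}

\subsection{Equivariant products}
Let $N=p+1$. We regard $S^2_0\R^{1,p}$ as the space of trace-free self-adjoint endomorphisms of $\R^{1,p}$. It carries the form $\tr(xy)$, of index $p$, and the product
$$x\circ y=xy+yx-\tfrac2N\tr(xy)\,\mathrm{Id}.$$

\begin{fact}\label{products}
${}$
\begin{enumerate}
\item Let $p\geq4$ and $W=S^2_0\R^{1,p}$. The $\so(1,p)$-equivariant bilinear maps from $W\times W$ to $\R$, $\so(1,p)$ and $W$ are the multiples of $\tr(xy)$, $[x,y]$ and $x\circ y$ respectively.
\item For $p\geq6$, every equivariant bilinear product on $\so(1,p)$ is a multiple of the bracket.
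\end{enumerate}
\end{fact}

\begin{proof}
By the first fundamental theorem of invariant theory, invariant multilinear forms are combinations of complete contractions with the metric and the volume form. The volume form has $N$ slots, and a symmetric tensor can fill at most one of them. So at most four can be filled in (1), and at most six in (2), and the volume form does not occur. The metric contractions give only $\tr(xy)$ and $\tr(xyz)$.
\end{proof}

\subsection{Symmetric Lie algebras}
Let $\ft=\fk\oplus\m$ be the decomposition of a real Lie algebra under an involution. Recall that its curvature tensor is $R(v,w)=-\ad[v,w]|_\m$, and that its Ricci tensor is $-\frac12$ times the Killing form restricted to $\m$. The next two facts are classical.

\begin{fact}\label{dichotomy}
Suppose that $\fk$ acts faithfully on $\m$, and that the automorphisms of $\ft$ preserving the decomposition act $\R$-irreducibly on $\m$. Then $[\m,\m]=0$ or $\ft$ is semisimple. In particular, $R=0$ if the Ricci tensor vanishes.
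\end{fact}

\begin{proof}
If the radical is non-zero, let $\fa$ be the last non-zero term of its derived series. This abelian ideal is invariant under all automorphisms. So it splits along $\fk\oplus\m$, and $\fa\cap\m$ is $0$ or $\m$. In the first case $\fa\subset\fk$ and $[\fa,\m]=0$, contrary to faithfulness.
\end{proof}

\begin{fact}\label{orbit}
Let $Z$ be an elliptic element of a real semisimple Lie algebra. Its orbit under the connected adjoint group is simply connected.
\end{fact}

\begin{proof}
Choose a Cartan involution fixing $Z$, with maximal compact subgroup $K$. The centralizer of $Z$ inherits the Cartan decomposition. So the orbit has the homotopy type of $\Ad(K)Z$, which is a flag manifold of the compact connected group $K$.
\end{proof}

\subsection{Weights and index}\label{weights}
Let $\s$ be a real semisimple Lie algebra without compact factors. Let $U$ be a non-trivial irreducible complex $\s$-module with a non-degenerate invariant Hermitian form. This form is unique up to a real factor, and is indefinite. Here and in \S\ref{largemodules}, $n$ denotes $\dim U$, and $p\geq1$ denotes the {\bf index} of $U$, the smaller of the two numbers in the signature. We call $U$ {\bf large} if
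\begin{equation}\label{large}
n>3p\qquad\text{and}\qquad n\geq p(p+1)/2 .
\end{equation}

Take a non-zero $\R$-split element $X\in\s$, a Cartan subalgebra of $\s^\C$ containing it, and a set $\Delta$ of simple roots. For a Weyl group orbit $O$ of non-zero weights, put
$$w(O)=\#\{\mu\in O:\mu(X)>0\},\qquad \ell(O)=|O|+|O\cap\Delta|,$$
and let $m_O$ be the multiplicity in $U$ of the elements of $O$. Then
\begin{equation}\label{count}
p\geq\sum_O m_O\,w(O),\qquad n\leq\sum_O m_O\,\ell(O).
\end{equation}
The first inequality holds because the eigenspaces of $X$ with positive eigenvalues span an isotropic subspace. The same is true for negative eigenvalues, so $X$ has rank at most $2p$. The second holds because the zero weight space is spanned by the images, under the lowering operators, of the weight spaces $U_\alpha$, $\alpha\in\Delta$.

Suppose that $\gamma$ is a constant with $\ell(O)\leq\gamma\,w(O)$ for all $O$. We then call an orbit {\bf heavy} if $w\geq\gamma-1$ and $\ell<w(w+1)/2$.

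\begin{fact}\label{heavy}
If $U$ is large, then $\gamma>3$ and $n/\gamma\leq p\leq2\gamma-1$, and no orbit of weights of $U$ is heavy.
\end{fact}

\begin{proof}
By \eqref{count}, $n\leq\gamma p$, which gives the first assertions. If we set aside one copy of an orbit of weights of $U$, we get more precisely $p\geq w$ and
\begin{equation}\label{aside}
n\leq\ell+\gamma(p-w).
\end{equation}
For a heavy orbit, the right side is less than $w(w+1)/2+(w+1)(p-w)$, which is at most $p(p+1)/2$.
\end{proof}

We shall use freely the description of the weights of $U$ in terms of its highest weight $\lambda$ \cite[VIII, \S7]{Bou}. A dominant $\mu$ is a weight exactly when $\lambda-\mu$ is a sum of positive roots. So the short roots are weights if $\lambda$ is in the root lattice, and otherwise the minuscule weight congruent to $\lambda$ is a weight. Also, $\lambda-\alpha$ is a weight for every root $\alpha$ with $(\lambda,\alpha)>0$.

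\section{Subgroups of $\U(p,q)$}\label{subgroups}

\subsection{Large modules}\label{largemodules}
With one exception, a large module consists of tensors of order one or two.

\begin{proposition}\label{list}
Let $U$ be a large $\s$-module. Then the image of $\s$ is simple and, up to duality, is one of the following:
\begin{itemize}
\item[(a)] $\su(a,b)$ or $\so(a,b)$ on $\C^{a,b}$, with $a+b\geq4$;
\item[(b)] $\fsp(a,b)$ on $\C^{2a,2b}$, or $\fsp(1,2)$ on the primitive part of $\Lambda^3\C^{2,4}$;
\item[(c)] $\su(1,p)$ on $S^2\C^{1,p}$ $(p\geq3)$ or on $\Lambda^2\C^{1,p}$ $(p\geq6)$;
\item[(d)] $\so(1,p)$ on $S^2_0\C^{1,p}$ $(p\geq4)$ or on $\Lambda^2\C^{1,p}$ $(p\geq6)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $U$ is faithful.

\subsubsection{Non-simple algebras}
If $\s$ is not simple, then $U=U_1\otimes U_2$. Each factor is isomorphic to its conjugate dual, so it has an invariant Hermitian form, of signature $(a_i,b_i)$ with $a_i,b_i\geq1$. Since $xy\geq x+y-1$ for positive integers, both $a_1b_2+b_1a_2$ and $a_1a_2+b_1b_2$ are at least $\dim U_1+\dim U_2-2$. Hence $n\leq(p+2)^2/4$. This is at most $3p$ for $p\leq7$, and less than $p(p+1)/2$ for $p\geq4$. So $\s$ is simple.

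\subsubsection{Complex algebras}
If $\s$ is complex, the existence of a Hermitian form gives $U=E\otimes\overline{E}^*$, with $E\cong\C^k$ holomorphic. On $k\times k$ matrices the form is $\tr(x\bar y)$, positive on symmetric matrices and negative on skew ones. Thus $n=k^2$ and $p=k(k-1)/2$, and $n>3p$ forces $k=2$. This is $\so(1,3)$ on $\C^{1,3}$.

\subsubsection{Split algebras}
If $\s$ is split, choose $X$ positive on $\Delta$ and annihilated by no non-zero weight. The non-zero weight spaces have total dimension at most $2p$. The zero weight space has dimension at most $\sum_{\alpha\in\Delta}\dim U_\alpha\leq p$. So $U$ is not large.

We go through the remaining real forms, writing $r$ for the rank of $\s^\C$. Whenever we compute $w$, the element $X$ is conjugate to $-X$ under the Weyl group. So $2w(O)$ is the number of elements of $O$ that do not vanish on $X$.

\subsubsection{The algebras $\su(a,b)$, $N=a+b\geq3$}\label{unitary}
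Weights are sequences $(\mu_1,\dots,\mu_N)$ modulo constants. Take $\mu(X)=\mu_1-\mu_2$. If $D$ is the number of pairs $(i,j)$ with $\mu_i>\mu_j$, then
$$w(O)=\frac{D\,|O|}{N(N-1)}.$$
We have $D\geq N-1$, and for the orbit of roots $w=2N-3$ and $\ell=N^2-1$. So we can take $\gamma=N$, whence $N\geq4$.

The roots are not weights of $U$. Indeed their orbit is heavy for $N\geq5$. For $N=4$, \eqref{aside} would give $n\leq4p-5$, which is incompatible with \eqref{large}.

Any other orbit with $D\geq2N-3$ and $w\geq N$ is heavy, because
$$\frac{\ell}{w}\leq\frac{N(N-1)}{2N-3}<\frac{N+1}2 .$$
This applies if $\mu$ takes at least three values, since then $|O|\geq N(N-1)$ and $w\geq D\geq2N-3$. It also applies if $\mu$ takes two values with multiplicities $k,N-k\geq3$. In that case $N\geq6$, $D\geq3(N-3)$ and $w=\binom{N-2}{k-1}\geq\binom{N-2}2\geq N$.

Up to duality, $\lambda$ is therefore $(t,0,\dots,0)$ or $(t,t,0,\dots,0)$. The weight $(t-1,1,0,\dots)$ excludes $t\geq3$ in the first case, and the weight $(t,t-1,1,0,\dots)$ excludes $t\geq2$ in the second. So $U$ is $\C^N$, $S^2\C^N$ or $\Lambda^2\C^N$.

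For $S^2\C^N$ we have $p=ab$, and \eqref{large} gives $ab\leq N$. As $a=b=2$ violates $n>3p$, we get $\min(a,b)=1$. For $\Lambda^2\C^N$ the signature consists of $ab$ and $n-ab$. If $p=n-ab$, then
$$n-2p=\tfrac12\big(N-(a-b)^2\big)\leq N/2\leq n/3,$$
which is excluded. So $p=ab$, and \eqref{large} gives $ab\leq N-1$, that is $\min(a,b)=1$. The lower bounds on $p$ in (c) express $n>3p$.

\subsubsection{The algebras $\fsl_m(\H)$, $N=2m\geq6$}
Take $\mu(X)=\mu_1+\mu_2-\mu_3-\mu_4$. If $\mu_1,\mu_3,\mu_5$ are not all equal, at most two of their six permutations give a weight vanishing on $X$. If $\mu$ takes some value exactly $k$ times, these three coordinates are not all equal on a proportion at least $3k(N-k)/(N(N-1))$ of its orbit. Hence
$$w(O)\geq\frac{k(N-k)\,|O|}{N(N-1)}\geq\frac{|O|}N .$$
For the roots, $w=4N-12\geq2N$ and $\ell=N^2-1$. So we can take $\gamma=N$, and the roots are not weights, since $p\leq2N-1$.

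Every module of $\fsl_m(\H)$ is isomorphic to its conjugate. Thus $U$ is self-dual, and $2\lambda$ is in the root lattice while $\lambda$ is not. So $(1,\dots,1,0,\dots,0)$, with $m$ ones, is a weight. Its orbit has $w\geq\binom{N-2}{m-1}$, and is heavy by the computation of \S\ref{unitary}. There is no large module in this case.

\subsubsection{The algebras $\so(a,b)$, $N=a+b\geq5$}
Use the usual coordinates $(\mu_1,\dots,\mu_r)$ and take $\mu(X)=\mu_1$. If $\mu$ has $k$ non-zero coordinates, then $w(O)=k|O|/(2r)$. For the roots $\pm e_i\pm e_j$ we have $w=2r-2$ and $\ell\leq2r^2-r$. For the roots $\pm e_i$ we have $w=1$ and $\ell=2r+1$. So we can take $\gamma=2r+1$. The weights of $U$ have integer coordinates, since otherwise $X$ is invertible and $n\leq2p$.

Suppose that $\mu$ has two non-zero coordinates of different absolute values. Then $\ell=|O|\leq rw$. If $k<r$, then $|O|\geq4r(r-1)$ and $w\geq4(r-1)$. If $k=r$, then $|O|\geq4r$ and $w=|O|/2$. In both cases $w\geq2r$, so the orbit is heavy and $\mu$ is not a weight of $U$.

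Up to the sign of the last coordinate, it follows that $\lambda=t(e_1+\dots+e_k)$. Suppose that $t\geq2$. Subtract from $\lambda$ the root $e_k-e_{k+1}$ if $k<r$, the root $e_r$ if $k=r$ and $N$ is odd, and the root $e_{r-1}+e_r$ if $k=r$ and $N$ is even. This gives a weight of the excluded kind, unless $\lambda=2e_1$. In that case $U=S^2_0\C^N$, $p=ab$ and $n<N(N+1)/2$. So $ab<N$, and we are in (d).

Now let $t=1$. If $2k<N$, then $U=\Lambda^k\C^{a,b}$ is a large $\su(a,b)$-module as well, and \S\ref{unitary} leads to (a) or (d). If $2k=N$, then $U$ is one of the two halves of $\Lambda^r\C^{2r}$, which are exchanged by a reflection fixing $X$. So $n=\frac12\binom{2r}r$ and $p\geq\frac12\binom{2r-2}{r-1}>n/4$. Then \eqref{large} gives $p\leq6$, hence $r=3$. But $\so(3,3)$ is split and $\so(2,4)\cong\su(2,2)$ has been treated. For $\so(1,5)\cong\fsl_2(\H)$, the two halves are self-conjugate and not self-dual, so they have no invariant Hermitian form.

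\subsubsection{The algebras $\fsp(a,b)$, $r=a+b\geq3$, and $\so^*(2r)$, $r\geq5$}
For smaller $r$, the non-compact simple algebras of these two series are isomorphic to algebras already considered.

Suppose first that $\s=\so^*(2r)$ and that the weights have non-integer coordinates. There is a split element $X'$ with $\mu(X')=\mu_1+\mu_2+\sqrt2(\mu_3+\mu_4)$. The sign changes of $(\mu_1,\mu_5)$ and of $(\mu_3,\mu_5)$ group the weights in fours, and at most one weight in each four vanishes on $X'$. So $3n/4\leq2p$, which is excluded. Hence $\lambda$ has integer coordinates.

Take $\mu(X)=\mu_1+\mu_2$. Then $w(O)/|O|$ is the proportion of the $2r(r-1)$ vectors $\pm e_i\pm e_j$ having a positive product with $\mu$. If $\mu$ has $k$ non-zero coordinates, at least $2k(r-k)+\binom k2$ of them do. This expression is concave in $k$, and its values at $k=1$ and $k=r$ give $|O|\leq\max(r,4)\,w(O)$.

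For the roots $\pm2e_i$, $w=2$ and $\ell=2r+1$. For the roots $\pm e_i\pm e_j$, $w=4r-7$ and $\ell\leq2r^2-r$, with $\ell=14$ if $r=3$. So we can take $\gamma=r+1$. The second of these orbits is heavy, since
$$w(w+1)/2-(2r^2-r)=(r-3)(6r-7).$$
Thus $\lambda$ is not in the root lattice, which means that its coordinates have an odd sum.

Suppose that $\lambda\neq e_1$. If $r\geq4$, then $e_1+e_2+e_3$ is a weight, with $w=2(r-2)(2r-5)\geq2\gamma$. If $r=3$ and $\lambda\neq e_1+e_2+e_3$, then $2e_1+e_2$ is a weight, with $w=12\geq2\gamma$. Both contradict Fact \ref{heavy}. The standard module of $\so^*(2r)$ has signature $(r,r)$, so only (b) remains.

\subsubsection{Exceptional algebras}
The non-compact real form of $G_2$ is split. For the other types, take $X$ in a subalgebra $\fsl_2(\R)$. An orbit $O$ contains a basis of the space of weights, and each Weyl translate of this basis has an element not vanishing on $X$. Averaging gives $|O|\leq2r\,w(O)$. For an orbit of roots of $F_4$, $E_6$, $E_7$ or $E_8$, one has $|O\cap\Delta|\leq|O|/(2r)$. So we can take $\gamma=2r+1$, and
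$$n\leq(2r+1)(4r+1)=153,\ 325,\ 435,\ 561$$
respectively. By the tables \cite{MP}, $U$ is the adjoint module, or has dimension $26$ for $F_4$, $27$ for $E_6$, or $56$ for $E_7$.

The index of the adjoint module is that of the Killing form. It is at least $16$, $26$, $54$, $112$ respectively, so this module is not large. In the other cases, $p$ is the dimension of a subspace invariant under a maximal compact subalgebra. For the non-split forms, the branchings to this subalgebra are \cite{MP}:
$$\begin{array}{ll}
26=1+9+16 & (\so(9)),\\
27=12+15,\ \ 1+10+16,\ \ 1+26 & (\su(6)\oplus\su(2),\ \ \so(10)\oplus\R,\ \ \mathfrak f_4),\\
56=24+32,\ \ 1+1+27+27 & (\so(12)\oplus\su(2),\ \ \mathfrak e_6\oplus\R).
\end{array}$$
Since $p\geq n/\gamma>2$, we get $p\geq9$, $10$, $24$ respectively, and $U$ is not large.
\end{proof}

\subsection{Irreducible algebraic groups}
Let $\K=\R$, $\C$ or $\H$, let $d=\dim_\R\K$, and let $V=\K^{p,q}$, with $p\geq1$ and $n=p+q$.

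\begin{proposition}\label{cubic}
Assume \eqref{large}. Let $L$ be a real algebraic group of $\R$-linear isometries of $V$ that normalizes the algebra of scalars $\K$ and acts $\K$-irreducibly. Then $L$ is reductive.

Suppose that $L$ preserves a non-zero $\R$-trilinear form on $V$. Then $n\leq p(p+3)/2$. If moreover $\K\neq\H$, then
$$V=W\otimes_\R\K,\qquad \so(1,p)\subset\fl\subset\so(1,p)\oplus\mathrm{Im}\,\K,$$
where either $W=S^2_0\R^{1,p}$ and $p\geq4$, or $W=\so(1,p)$ and $p\geq6$.
\end{proposition}

\begin{proof}
${}$

{\it Structure of $L$.} The group $\tilde L$ generated by $L$ and the unit scalars is $\R$-irreducible. Since $\Aut(\K)$ is compact, the unipotent radical of $L$ commutes with $\K$. Its fixed space is non-zero and $\tilde L$-invariant, so it equals $V$. Thus $L$ is reductive.

In the same way, the split part of the center of $\fl$, and the sum $\s$ of the non-compact simple ideals of $\fl$, commute with $\K$. Each of them is either zero or annihilates no non-zero vector. An invertible split element would force $p=q$, so the split center is zero. If $\s=0$, then $\tilde L$ is compact and irreducible, and cannot preserve an indefinite form. Hence $\s\neq0$, and $\s$ annihilates no non-zero vector.

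{\it Decomposition under $\s$.} Give $V^\C=V\otimes_\R\C$ the Hermitian extension of the metric, of signature $(dp,dq)$. The group generated by $\tilde L$ and complex conjugation permutes the $\s$-isotypic components transitively. So the irreducible constituents are obtained from each other by automorphisms of $\s$ and by conjugation.

The component of type $U$ pairs non-trivially only with that of type $\overline U^*$. If these types differed for one $U$, they would differ for all, and we would have $p=q$. So each component is the tensor product of a pseudo-Hermitian irreducible module and a pseudo-Hermitian multiplicity space. Therefore $V^\C$ is an orthogonal sum $U_1\oplus\dots\oplus U_l$ of irreducible modules, all of the same dimension $n_0$ and the same index $p_0$. We have
\begin{equation}\label{ratio}
dn=l\,n_0,\qquad dp\geq l\,p_0,\qquad n_0/p_0\geq n/p .
\end{equation}

If one $U_j$ has an invariant complex symplectic form, then all do. The simply connected group with Lie algebra $\s^\C$ has a central element acting by $-1$ on every irreducible symplectic module, namely $\exp(\pi i\sum_{\alpha>0}\alpha^\vee)$ \cite[VIII, \S7.5]{Bou}. Then there is no non-zero invariant trilinear form. We may thus assume that no $U_j$ is symplectic.

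For $\K=\C$ we have $V^\C=V\oplus\overline V$, so $l$ is even. For $\K=\H$ we have $V^\C=E\oplus E$ with $E$ symplectic, hence reducible, so $l\geq4$. In all cases $l\geq d$. By \eqref{ratio}, $p_0\leq p$ and the $U_j$ are large. They fall under (a), (c) or (d) of Proposition \ref{list}, since the modules in (b) are symplectic.

{\it Cases (a) and (c).} Exactly one simple factor of $\s$ acts non-trivially on each $U_j$. A non-zero invariant form on $U_i\otimes U_j\otimes U_k$ requires this factor to be the same for all three, since otherwise some factor acts on just one of them. The three modules are then isomorphic to $U_i$ or $U_i^*$. Triality plays no role here: on a half-spin module some split element is invertible, so such a module is not large.

For $\so_N$ on $\C^N$, $N\geq4$, the first fundamental theorem gives no invariant of order three. For $\fsl_N$, $N\geq4$, a primitive $N$-th root of unity $\zeta$ acts on the triple product by $\zeta^{\pm1}$ or $\zeta^{\pm3}$ in case (a), and by $\zeta^{\pm2}$ or $\zeta^{\pm6}$ in case (c). This leaves only $(S^2\C^6)^{\otimes3}$ and its dual. The Young diagrams occurring in $(S^2\C^6)^{\otimes3}$ have at most three rows, so it has no invariant either.

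{\it Case (d).} Here $p_0\geq4$ and
$$\frac{p+1}2\leq\frac np\leq\frac{n_0}{p_0}\leq\frac{p_0+3}2\leq\frac{p+3}2 .$$
This gives the bound on $n$. It also gives $p\leq p_0+2<2p_0$, so $l<2d$. If $d\leq2$, then $d$ divides $l$, so $l=d$. Thus $V=W\otimes\K$ and $p_0=p$. By Schur's lemma, the centralizer of $\s$ in $\fl$ lies in $\mathrm{Im}\,\K$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The first two steps serve for all three theorems. So let $M=G/H$ carry an invariant structure modelled on $V=T_oM=\K^{p,q}$, with $\K$-irreducible isotropy. Throughout this section we assume \eqref{large}, and also $n>p(p+3)/2$ if $\K=\H$.

\subsection{The Zariski closure of the isotropy}\label{closure}
Identify $H$ with its image in $\mathsf{GL}(V)$, and let $L$ be its Zariski closure. Proposition \ref{cubic} applies to $L$.

The metric is analytic, and $L$ fixes $g_o$ and all the tensors $(\nabla^jR)_o$, $j\geq0$. By \cite[VI, Theorem 7.2]{KN}, a linear map with this property is the derivative of a germ of isometry fixing $o$, which is unique. So $L$ acts on the Lie algebra of germs of Killing fields at $o$, and $\fl$ is realized in it by fields vanishing at $o$. This action is algebraic, because $\xi\mapsto(\xi_o,(\nabla\xi)_o)$ is an equivariant embedding into $V\oplus\so(V)$.

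The subalgebras $\g$ and $\h$ are $H$-invariant, hence $L$-invariant. Since $L$ is reductive, there is an $L$-invariant decomposition $\g=\h\oplus\m$, with $\m\cong V$. We also obtain a Lie algebra
$$\hat\g=\fl+\g=\fl\oplus\m .$$

\subsection{Local symmetry}

\begin{lemma}\label{bracket}
We have $[\m,\m]\subset\h$, except possibly when $p\geq6$, $\fl=\so(1,p)$ and $V=\so(1,p)\otimes\K$. In that case $n=f(p)$.
\end{lemma}

\begin{proof}
The $\m$-component of the bracket on $\m$ defines an $L$-invariant trilinear form. Suppose that it is non-zero. Then $\K\neq\H$, and $V=W\otimes\K$ as in Proposition \ref{cubic}. Moreover $\fl=\so(1,p)$, since otherwise $L$ would contain $e^{\pi J}=-\mathrm{Id}$. It remains to exclude $W=S^2_0\R^{1,p}$, $p\geq4$.

By Fact \ref{products}, the bracket in $\hat\g=\so(1,p)\oplus(W\otimes\K)$ has the form
$$[x\otimes\alpha,\,y\otimes\beta]=\sigma(\alpha,\beta)\,[x,y]+(x\circ y)\otimes\tau(\alpha,\beta),$$
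with $\tau:\K\times\K\to\K$ real bilinear and skew. We must show that $\tau=0$. This is clear for $\K=\R$. For $\K=\C$, write $\tau(\alpha,\beta)=\det(\alpha,\beta)\,u$ with $u\in\C=\R^2$.

Use four orthonormal spacelike vectors of $\R^{1,p}$ to define $x=E_{12}+E_{21}$ and $z=E_{34}+E_{43}$. Since $xz=zx=0$, the spaces $x\otimes\C$ and $z\otimes\C$ commute. By the Jacobi identity, $z\otimes\C$ also commutes with
$$[x\otimes1,\,x\otimes i]=(x\circ x)\otimes u .$$
Now $x\circ x=2x^2-\frac4N\mathrm{Id}$, with $N=p+1$, and so $(x\circ x)\circ z=-\frac8Nz$. Therefore $\det(u,\beta)\,u=0$ for every $\beta$, and $u=0$.
\end{proof}

\begin{lemma}\label{parallel}
If $[\m,\m]\subset\h$, then $M$ is complete and every $G$-invariant tensor field is parallel.
\end{lemma}

\begin{proof}
For $v\in V$, let $\xi^v\in\m$ be the field with value $v$ at $o$, and put $S_v=(\nabla\xi^v)_o$. The hypothesis says that $S_vw=S_wv$. So $g(S_vw,z)$ is symmetric in $(v,w)$ and skew in $(w,z)$, hence zero.

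For an invariant tensor $\Phi$, the equation $\mathcal L_{\xi^v}\Phi=0$ now reads $\nabla_v\Phi=0$ at $o$. By homogeneity, $\Phi$ is parallel. The field $\nabla_{\xi^v}\xi^v$ vanishes at $o$ and is invariant under the flow of $\xi^v$. So the orbit of $o$ under this flow is a complete geodesic with initial velocity $v$.
\end{proof}

For the rest of this section, $\K=\C$ and $[\m,\m]\subset\h$. By Lemma \ref{bracket}, this covers Theorem \ref{main}. Then $\nabla R=0$ and $\nabla J=0$.

Put $\fk=[\m,\m]$ and $\ft=\fk\oplus\m$. This is an $\Ad(H)$-invariant ideal of $\g$. Since $G=G^0H$, the connected subgroup $T$ that it defines is normal. All the orbits of $T$ are thus open, and $T$ is transitive.

The K\"ahler identities $R(Jv,Jw)=R(v,w)$ and $[R(v,w),J]=0$ show that the map $\delta$, equal to $0$ on $\fk$ and to $J$ on $\m$, is a derivation of $\ft$. The group generated by $H$ and $\exp(\R\delta)$ is $\R$-irreducible on $\m$. So Fact \ref{dichotomy} leaves two cases.

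\subsection{Case 1: $\m$ is abelian}
Here $M=\m/\Gamma$, where $\Gamma$ is the kernel of $\exp:\m\to G$, and $(J,g)$ is translation invariant. This is (1) of Theorem \ref{main}. The discrete group $\Gamma$ is $\Ad(G)$-invariant. If $G$ is connected, it fixes $\Gamma$ pointwise. Then so does $H$, and irreducibility gives $\Gamma=0$.

\subsection{Case 2: $\ft$ is semisimple}

\subsubsection*{Global symmetry}
Now $\delta=\ad Z$ for an elliptic element $Z$, whose centralizer in $\ft$ is $\fk$. The group $H$ commutes with $\delta$, so it fixes $Z$. We get a covering
$$M=T/(T\cap H)\to\Ad(T)Z,$$
which is a diffeomorphism by Fact \ref{orbit}. So $M$ is simply connected, complete and locally symmetric, hence globally symmetric.

Each simple ideal of $\ft$ splits under $\delta$ as $\ft_j=\fk_j\oplus\m_j$, $1\leq j\leq k$. The $\m_j$ are complex subspaces, and are non-zero because $\fk$ acts faithfully on $\m$. So $H$ permutes them transitively. In particular $k=1$ if $G$ is connected. By Schur's lemma, $g_o$ is proportional to the Killing form, so the $\m_j$ are mutually orthogonal. Hence $M$ is a product of $k$ copies of a simply connected pseudo-K\"ahler symmetric space $M_1$, of signature $(p/k,q/k)$.

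\subsubsection*{The isotropy of a factor}
The algebra $\ft_1$ is not complex. Otherwise its own complex structure would preserve $\m_1$ and change the sign of the Killing form, giving $p=q$. So $\ad Z$ defines a grading, with eigenvalues $-i,0,i$, of the simple algebra $\ft_1^\C$.

Such gradings are given by Cartan's list of irreducible Hermitian symmetric spaces \cite[Ch.~X]{Hel}. One has $\fk_1=\fk_1'\oplus\R J$ with $\fk_1'$ semisimple, and the complexification of $\fk_1'$ acts on $\m_1$ as one of
$$(\fsl_u\oplus\fsl_v,\ \C^u\otimes\C^v),\quad(\so_N,\C^N),\quad(\fsl_N,S^2\C^N),\quad(\fsl_N,\Lambda^2\C^N),$$
$$(\so_{10},\C^{16}),\quad(\mathfrak e_6,\C^{27}).$$
Write $\fk_1'=\s_1\oplus\fc_1$, with $\fc_1$ compact and $\s_1$ without compact factors. Accordingly $\m_1=U\otimes F$, with $F$ definite. The $\s_1$-module $U$ is non-trivial, its index is at most $p$, and the ratio of its dimension to its index is $n/p$. So it is large.

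If $\fc_1\neq0$, we are in the first entry of Cartan's list, and $\fk_1'=\su(a,b)\oplus\su(c)$. If $\fc_1=0$, comparison with Proposition \ref{list} leaves $\su(a,b)$ and $\so(a,b)$ on $\C^{a,b}$, and the two modules in (c). In all cases, $\fk_1\subset\mathfrak u(\m_1)$ is the linear isotropy algebra of a space of type I, II, III or IV.

\subsubsection*{The curvature of a factor}
Let $R$ be the curvature tensor of $M_1$, and $R'$ that of this model, transported to $\m_1$. Both Ricci tensors are non-zero multiples of the metric. So $R-tR'$ is Ricci flat for some $t\neq0$. This tensor is $\fk_1$-invariant, takes its values in $\fk_1$ and satisfies the Bianchi identity. It is therefore the curvature of a symmetric Lie algebra structure on $\fk_1\oplus\m_1$. Since $\fk_1$ contains $J$, it is $\R$-irreducible, and Fact \ref{dichotomy} gives $R=tR'$.

After replacing the model by its dual if necessary, $t>0$. Both spaces being simply connected and symmetric, $M_1$ is holomorphically homothetic to the model.

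\subsubsection*{End}
In type III we have $a\geq3$ and $p=ka$, and \eqref{large} gives $(a+1)(a+2)\geq a(ka+1)$. This forces $k=1$, and then $n>f(p)$. In type IV, \eqref{large} gives $a+1\geq ka+1$. So $k=1$ and $n=p(p+1)/2$, and this type does not occur when $n>f(p)$. Theorem \ref{main} is proved. $\Box$

\section{Proof of Theorem \ref{critical}}

\subsection{Optimality}\label{optimal}
Let $\fb=\fsl_2(\R)^p$ if $p\leq4$, and $\fb=\so(1,p)$ if $p\geq5$. Then $\dim\fb=f(p)$, and the Killing form has index $p$ for a suitable choice of sign. The group $\Aut(\fb)$ is irreducible on $\fb\otimes\C$, since it permutes the simple ideals transitively. Its identity component is already irreducible if $p=1$ or $p\geq5$.

Consider $M(\fb,A)$ for the $2$-step nilpotent Lie algebra in which $\fb\otimes i$ is central and
\begin{equation}\label{nil}
[x\otimes1,\,y\otimes1]=[x,y]\otimes i .
\end{equation}
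On $\fb\otimes1$, the Nijenhuis tensor is a non-zero multiple of this bracket. So $J$ is not integrable.

The tensor $\nabla R$ of a left invariant metric is given by a rational formula in the metric and the structure constants. Its vanishing thus depends only on the complexified metric Lie algebra. So to test local symmetry we may replace $\fb$ by its compact form, and the metric becomes definite. A left invariant Riemannian metric on a non-abelian nilpotent group has a direction of positive Ricci curvature \cite[Theorem 2.4]{Mil}. On the other hand, a contractible Riemannian symmetric space has non-positive curvature. Hence $g$ is not locally symmetric, which proves (1).

\subsection{Classification}
Let $p\geq6$ and $n=f(p)$, so that \eqref{large} holds. If $[\m,\m]\subset\h$, then \S\ref{proofmain} gives the symmetric spaces of the statement. Otherwise, by Lemma \ref{bracket}, $\fl=\so(1,p)$ and $V=\fl\otimes\C$.

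As an $\fl$-module, $\hat\g$ is then $\fl\otimes B$ with $\dim B=3$, and the subalgebra $\fl$ is $\fl\otimes e$ for some $e\in B$. By Fact \ref{products}, the bracket is
$$[x\otimes\alpha,\,y\otimes\beta]=[x,y]\otimes\alpha\beta$$
for a commutative product on $B$ with unit $e$. Choose $x,y\in\fl$ with $[[x,y],x]\neq0$. The Jacobi identity for $x\otimes\alpha$, $y\otimes\beta$ and $x\otimes\alpha'$ gives $(\alpha\beta)\alpha'=\alpha(\beta\alpha')$. So $B$ is associative.

Thus $B$ is a product of local algebras, and those with residue field $\C$ have even dimension. It follows that $B$ has an ideal $A$ with $B=\R e\oplus A$. Evaluation at $o$ is an isomorphism of $\fl$-modules from $\fl\otimes A$ to $V=\fl\otimes\C$, so it comes from an $\R$-linear isomorphism $A\cong\C$.

The local isometries defined by $L$ normalize $\g$ and fix $J_o$. They preserve $J$, because a $\g$-invariant tensor is determined by its value at $o$. So the subalgebra $\fl\otimes A$ of $\hat\g$ preserves $(J,g)$ and acts simply transitively near $o$. Hence $M$ is locally isomorphic to $M(\so(1,p),A)$. $\Box$

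\section{Proof of Theorem \ref{other}}

\subsection{Symmetry}
In both parts $n>f(p)$, so Lemmas \ref{bracket} and \ref{parallel} apply. Thus $M$ is complete and locally symmetric. In the quaternionic case the invariant tensor $\sum_\alpha J_\alpha\otimes J_\alpha$ is parallel, and so is $Q$.

If each $J_\alpha$ is invariant, then each is parallel. So $M$ is hyper-K\"ahler, and in particular Ricci flat. As in \S\ref{proofmain}, the $J_\alpha$ extend to derivations of $[\m,\m]\oplus\m$. Their exponentials and $H$ generate a group that is $\R$-irreducible on $\m$. By Fact \ref{dichotomy}, $M$ is flat.

\subsection{Optimality}
We define a $2$-step nilpotent Lie algebra $W\otimes\H$. For $p\leq3$, take $W=\fsl_2(\R)^p$, $H=\Aut(W)$ and the bracket \eqref{nil}. For $p\geq4$, take $W=S^2_0\R^{1,p}$, $H=\SO^0(1,p)$ and
$$[x\otimes1,\,y\otimes j]=(x\circ y)\otimes i .$$
In both cases, the brackets not determined by these through skew-symmetry are zero.

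Let $M$ be the corresponding simply connected group, with the left invariant metric and almost hypercomplex structure given by $W\otimes\H$. The group $H\ltimes M$ preserves them. Its isotropy is $\H$-irreducible, because $H$ is absolutely irreducible on $W$. The quaternionic index is $p$, and the quaternionic dimension is $\max\{3p,\,p(p+3)/2\}$.

Replacing $\fsl_2(\R)$ by $\su(2)$, or $\R^{1,p}$ by $\R^{p+1}$, gives a definite metric Lie algebra with the same complexification. By the argument of \S\ref{optimal}, $M$ is not locally symmetric. $\Box$

\end{document}
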